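\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}

\newcommand{\rms}{\operatorname{rms}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\smallskip{\em #1.---}}
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}
\title{Self-averaging of off-diagonal matrix elements in integrable and
nonintegrable spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the second moment of the off-diagonal matrix elements of a
sum of local operators varies from one energy eigenstate to another.
Exact diagonalization has suggested that these fluctuations vanish in
nonintegrable spin chains and persist in integrable ones. We prove that,
in any translationally invariant chain with finite-range interactions and
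at any nonzero temperature, only delta peaks of the thermal spectral
function can sustain them. It follows, with no assumption on the dynamics,
that at almost every frequency the columnar second moment times the
density of states converges in mean square to the thermal spectral
density, when the infinite size limit is followed by the narrow shell
limit. The result covers the integrable {\it XXZ} chain in its maximum
symmetry sector. At infinite temperature the fluctuations in a chain of
length $L$ are $O(\ln L/\sqrt L)$ if the dynamic structure factor is
square integrable, which we verify for the {\it XX} chain. Conversely, for
the {\it XXZ} chain of any anisotropy, we prove that individual
eigenstates violate the Kubo-Martin-Schwinger relation at exactly the
order $L^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much of thermal equilibrium is contained in a single energy eigenstate
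is a basic question about isolated quantum systems. The eigenstate
thermalization hypothesis~(ETH) answers it with an ansatz for the matrix
elements of an observable $O$ between eigenstates $|\alpha\rangle$ of
energy $E_\alpha$~\cite{Srednicki,DAlessio}. For $\gamma\neq\alpha$,
\begin{equation}
 O_{\gamma\alpha}=e^{-S(E)/2}f_O(E,\omega_{\gamma\alpha})R_{\gamma\alpha},
 \label{ETH}
\end{equation}
where $E$ is the mean of the two energies,
$\omega_{\gamma\alpha}=E_\gamma-E_\alpha$, $S$ is the entropy, $f_O$ is
smooth, and $R_{\gamma\alpha}$ is pseudorandom. The ansatz leads to the
fluctuation dissipation theorem~(FDT) in individual eigenstates, which has
been examined numerically~\cite{NohSagawaYeo,Schonle}.

In integrable systems the off-diagonal elements are far from
Gaussian~\cite{LeBlond,Zhang,Essler}. Their coarse-grained variance
nevertheless appears to scale as in Eq.~\eqref{ETH}~\cite{LeBlond}.
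Noh~\cite{Noh} resolved this variance column by column, that is, eigenstate
by eigenstate, in {\it XXZ} chains of $L=20$, $22$, and $24$ sites. The
relative fluctuation of the columnar second moments decreased with $L$ in
the nonintegrable chain and did not in the integrable one. Noh concluded
that it stays finite in the infinite integrable chain, and attributed the
breakdown of the FDT to it. On the other hand, Bethe ansatz calculations
commonly obtain a thermal structure factor from one representative
eigenstate~\cite{PanfilCaux}, which presumes self-averaging.

The rigorous results known to us do not decide between these views. The
weak ETH states that most eigenstates of a translationally invariant chain
give thermal values to spatial averages of local
operators~\cite{Biroli,Mori,Iyoda}. It has been applied to the
correlation functions of local operators~\cite{Alhambra}. However, the
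observable at issue is a sum $O=L^{-1/2}\sum_l o_l$, whose spectral
function differs from that of $o_l$~\cite{PatilRigol}. The product
$O(t)O$ couples all pairs of sites, and its thermal variance is of order
one. The weak ETH argument therefore gives no decay.

In this paper, we bound the eigenstate-to-eigenstate fluctuations by the
weights of the delta peaks in the thermal spectral function. Our main
result, Theorem~3, is that the columnar second moments are self-averaging
at almost every frequency, {\em whether or not the chain is integrable}.
A nonzero smooth variance and a persistent intrinsic relative
fluctuation, both reported in Ref.~\cite{Noh}, thus cannot coexist in
typical energy shells of the infinite chain. We also prove that the
integrable {\it XXZ} chain does violate Eq.~\eqref{ETH}, through
fluctuations that decay no faster than $L^{-1/2}$.

Several ingredients are borrowed. Averaging an operator over time before
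estimating its diagonal elements is the method of quantum
ergodicity~\cite{Zelditch}. The Gaussian behavior of sums like $O$ is the
quantum central limit theorem~\cite{GVV}. Our lower bound uses Mazur's
projection on conserved charges~\cite{Mazur}, which was applied to
diagonal elements in Ref.~\cite{Mierzejewski}. The key new step is to
average each pair of sites over a time proportional to its separation.

Section~\ref{sec:model} defines the models and the ensembles.
Section~\ref{sec:results} contains the theorems for general chains.
Section~\ref{sec:eef} gives upper and lower bounds for the integrable
chain. Section~\ref{sec:summary} discusses the FDT and the questions that
remain open.

\section{Model system and setup}\label{sec:model}

We consider a ring of $L$ spins $1/2$ with a translationally invariant
finite-range Hamiltonian $H$, and an observable $O=L^{-1/2}\sum_l o_l$
built from the translates of a local Hermitian operator. The Gibbs average
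at a fixed real inverse temperature $\beta$ is $\av{\cdot}$. We subtract a
constant so that $\av{o_l}=0$, which leaves off-diagonal elements
unchanged. The main example is the model of Ref.~\cite{Noh},
\begin{equation}
 H=\frac1{1+\lambda}\sum_l\left(h_{l,l+1}+\lambda h_{l,l+2}\right),
 \label{XXZ}
\end{equation}
with $h_{l,m}=-\frac12(\sigma^x_l\sigma^x_m+\sigma^y_l\sigma^y_m
+\Delta\sigma^z_l\sigma^z_m)$ and the observable
$O_1=L^{-1/2}\sum_l\sigma^z_l\sigma^z_{l+1}$. It is integrable at
$\lambda=0$. The other observable of Ref.~\cite{Noh} is not a sum of local
terms and is treated in Sec.~\ref{subsec:O2}.

\head{Columnar second moments} Fix any orthonormal eigenbasis. A column of
the matrix $O_{\gamma\alpha}$ defines the positive measure
\begin{equation}
 d\mu_\alpha(\nu)=\sum_\gamma|O_{\gamma\alpha}|^2
 \delta(\nu-\omega_{\gamma\alpha})\,d\nu .
\end{equation}
We write $\mu_\alpha(I)$ for the weight of an interval and
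$\mu_\alpha(\phi)$ for the integral of a function. Divide the energy axis
into shells $\mathcal S_a$ of width $\Delta_E$, containing $\mathcal N_a$
states. The columnar second moment $M_2(\alpha)$ of
$\alpha\in\mathcal S_a$ is the mean of $|O_{\gamma\alpha}|^2$ over
$\gamma\in\mathcal S_{a+n}$. To probe a frequency $\omega$, we take any
integer $n$ with $|n\Delta_E-\omega|\le\Delta_E$. With the density of
states $\mathcal D=\mathcal N_{a+n}/\Delta_E$,
\begin{equation}
 \mathcal D M_2(\alpha)=\mu_\alpha(I_\alpha)/\Delta_E ,
 \label{M2}
\end{equation}
where $I_\alpha\subset[\omega-2\Delta_E,\omega+2\Delta_E]$ is an interval
of length $\Delta_E$ determined by $E_\alpha$.

For a real Schwartz function $\phi(\nu)=\int\tilde\phi(t)e^{i\nu t}dt$, let
$A[\phi]=\int\tilde\phi(t)A(t)\,dt$ with $A(t)=e^{iHt}Ae^{-iHt}$. Its
matrix elements are $\phi(\omega_{\gamma\alpha})A_{\gamma\alpha}$, so
\begin{equation}
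 \mu_\alpha(\phi)=\langle\alpha|O\,O[\phi]|\alpha\rangle .
 \label{filter}
\end{equation}

\head{Ensembles} Eigenstates are sampled with probabilities $p_\alpha$. We
write $\rho=\sum_\alpha p_\alpha|\alpha\rangle\langle\alpha|$ and
$\rms[x_\alpha]=(\sum_\alpha p_\alpha|x_\alpha|^2)^{1/2}$. The seminorm
$\|X\|_\rho=(\Tr\rho X^\dagger X)^{1/2}$ satisfies
$\rms[X_{\alpha\alpha}]\le\|X\|_\rho$. The standard deviation of $M_2$
within a shell, divided by its mean there, is denoted by $\sigma_m$.

We call the ensemble {\em admissible} if, with $K$ independent of $L$,
\begin{equation}
 \Tr\rho Y\le K\av{Y}
 \label{adm}
\end{equation}
for every $Y\ge0$ acting on at most $L/8$ sites. All ensembles below are
admissible. The Gibbs weights are an example with $K=1$.
Reference~\cite{Noh} uses the maximum symmetry sector~(MSS), which consists
of the states of zero magnetization that are invariant under translations,
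reflection, and spin inversion. Here $L$ is even and the eigenbasis is
adapted to the sector.

\head{Lemma 1} The uniform ensemble on the MSS is admissible at $\beta=0$,
with $K=2$ for large $L$.

\head{Proof} We use a trace estimate of the kind employed for momentum
sectors in Ref.~\cite{Keating}. The projector on the MSS is
$(4L)^{-1}\sum_V VP_0$, where $P_0$ projects on zero magnetization and $V$
runs over the $4L$ symmetry operations. Let $Y$ act on a set $\Lambda$ of
$n\le L/8$ sites. A $\sigma^z$ configuration contributes to $\Tr VP_0Y$
only if it agrees with its image outside $\Lambda$. This is impossible for
the pure spin inversion. Any other $V\ne1$ permutes the sites with at most
$L/2+1$ cycles, and a contributing configuration is fixed by its spins in
$\Lambda$ and one spin per cycle. Hence
$|\Tr VP_0Y|\le2^{n+L/2+1}\|Y\|$. Using this also for $Y=1$, we get
\begin{equation}
 \Tr\rho Y=\frac{\Tr P_0Y}{\Tr P_0}+O\big(L^{3/2}2^{n-L/2}\|Y\|\big).
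 \label{MSS}
\end{equation}
For $Y\ge0$ we have $\|Y\|\le2^n\av Y$, so the error is $o(1)\av Y$. The
first term is at most
$2^n\av Y\binom{L-n}{\lfloor(L-n)/2\rfloor}/\binom L{L/2}$, which is at
most $[\sqrt{8/7}+o(1)]\av Y$ by Stirling's formula.\done

\head{Locality} We rely on three published results. The symbol
$O(r^{-\infty})$ means decay faster than every power, uniformly in $L$, and
an {\em arc} is a set of consecutive sites.

(i) By the Lieb-Robinson bound~\cite{LR,NSY}, $o_l(t)$ differs in norm by
at most $Ce^{v|t|-r}$ from its evolution under the terms of $H$ within
distance $r$ of $l$. Thus, for $|t|\le r/2v$, both $o_l(t)$ and
$o_l[\phi](t)$ can be truncated to distance $r$ from $l$ with error
$O(r^{-\infty})$. For the latter, one cuts the integral defining
$o_l[\phi]$ at times $\pm r/4v$.

(ii) Operators on two arcs at distance $d$ obey
\begin{equation}
 |\av{AA'}-\av A\av{A'}|\le C\|A\|\|A'\|e^{-c\sqrt d}.
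 \label{cluster}
\end{equation}
This is trivial at $\beta=0$. For open chains at any $\beta$ it is
Theorem~1 of Ref.~\cite{KK}, which needs no translation invariance and has
constants independent of the length and of the supports. A ring becomes
such a chain when sites equidistant from the center of one arc are merged.

(iii) Gibbs averages of local operators converge as $L\to\infty$, since
the equilibrium state of the infinite chain is unique~\cite{Araki}.

For an arc $B$, let $F_B=\sum_{l\in B}o_l$ and define a positive measure
by $\av{F_B(t)F_B}=\int e^{-i\nu t}d\mu_B(\nu)$. By (i) and (ii),
$\av{o_l(t)o_0}=O(|l|^{-\infty})$ for bounded $t$. Hence
$\mu_B(\mathbb R)\le C|B|$. By (iii) and L\'evy's continuity theorem,
$\mu_B/|B|$ converges weakly, as $|B|$ and $L$ diverge, to the {\em thermal
spectral measure} $\mu$ defined by
$\lim_L\av{O(t)O}=\int e^{-i\nu t}d\mu(\nu)$. It inherits the
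Kubo-Martin-Schwinger~(KMS) relation
\begin{equation}
 d\mu(-\nu)=e^{-\beta\nu}d\mu(\nu).
 \label{KMS}
\end{equation}
We write $\mu=\mu_p+\mu_c$, where $\mu_p$ collects the delta peaks. The
density of the absolutely continuous part of $\mu$ is the spectral density
$s(\nu)$.

\section{Analytical results}\label{sec:results}

\subsection{Finite systems}

For $j=5,6,\ldots,j_*$, we cut the ring $\{0,\ldots,L-1\}$ into the $2^j$
arcs on which $\lfloor2^jl/L\rfloor$ is constant. Their lengths differ from
$R_j=2^{-j}L$ by less than one, and each is the parent of two arcs of the
next generation. The last generation is fixed by $16\le R_{j_*}<32$. With
$T_j=R_j/8v$ and $\sinc x=\sin x/x$, define
\begin{multline}
 \epsilon_j^2=\max_{B,B'}\frac1{R_j^2}\iint d\mu_{B'}(\nu)\,d\mu_B(\nu')\\
 \times\phi(\nu)^2\sinc^2[(\nu+\nu')T_j],
 \label{eps}
\end{multline}
where $B$ and $B'$ belong to generation $j$. This quantity involves only
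thermal two-point functions.

\head{Theorem 1} For every real Schwartz function $\phi$,
\begin{multline}
 \rms\big[\mu_\alpha(\phi)-\av{O\,O[\phi]}\big]\\
 \le\sqrt K\Big(C_0\sum_{j=5}^{j_*}2^{-j/2}\epsilon_j
 +\frac{C_\phi}{\sqrt L}\Big),
 \label{master}
\end{multline}
where $C_0$ is a numerical constant and $C_\phi$ is independent of $L$.

\head{Proof} We first sort the pairs of sites by a dyadic (Whitney)
decomposition. Call two arcs of one generation {\em close} if they are
equal or adjacent. Let $\mathcal P_5$ be the set of ordered pairs of
generation $5$ that are not close. For $j>5$, let $\mathcal P_j$ contain
the pairs that are not close but have close parents. Let $\mathcal P_*$
contain the close pairs of generation $j_*$. Close arcs have close
parents, so every ordered pair of sites lies in $B\times B'$ for exactly
one pair $(B,B')$ in these sets.

Put $G_B=F_B[\phi]$. For $(B,B')\in\mathcal P_j$ define
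\begin{equation}
 Z=\frac1{2T_j}\int_{-T_j}^{T_j}F_B(t)G_{B'}(t)\,dt-\av{F_BG_{B'}},
\end{equation}
and for $\mathcal P_*$ omit the time average. Time evolution does not
change diagonal elements. Hence Eq.~\eqref{filter} gives the exact
identity
\begin{equation}
 \mu_\alpha(\phi)-\av{O\,O[\phi]}=\frac1L\sum_{(B,B')}Z_{\alpha\alpha}.
 \label{identity}
\end{equation}

Consider one pair in $\mathcal P_j$, and drop the subscripts. By (i),
$F(t)$ and $G(t)$ can be truncated to distance $R/4$ from their arcs for
all $|t|\le T$. The enlarged arcs remain at least $R/2$ apart, so the
truncated operators commute and Eq.~\eqref{cluster} applies:
\begin{multline}
 \av{G^\dagger(t)F(t)F(t')G(t')}\\
 =\av{G^\dagger(t)G(t')}\av{F(t)F(t')}+O(R^{-\infty}).
\end{multline}
The two factors are $\int\phi(\nu)^2e^{-i\nu(t-t')}d\mu_{B'}$ and
$\int e^{-i\nu'(t-t')}d\mu_B$. Averaging over $t$ and $t'$ produces the
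kernel in Eq.~\eqref{eps}. Since subtracting the mean only lowers the
second moment,
\begin{equation}
 \av{Z^\dagger Z}\le R_j^2\epsilon_j^2+O(R_j^{-\infty}).
 \label{single}
\end{equation}

Next, let $X$ be the sum of $Z$ over any subset of $\mathcal P_j$. For
$j>5$ there are at most $3\cdot2^j$ pairs, each lying in the arc formed by
its two parents. Suppose that these arcs, for two terms $Z$ and $Z'$, are
at distance $d\ge R_j$. Truncation at distance $d/4$ and
Eq.~\eqref{cluster} give $|\av{Z^\dagger Z'}|=O(d^{-\infty})$, because both
terms have zero mean and norm $O(d^2)$. For given $Z$, the sum over these
$Z'$ is $O(R_j^{-\infty})$. The number of remaining $Z'$ is bounded by a
numerical constant, as is the total number of terms for $j=5$. For those
we use Eq.~\eqref{single} and the Cauchy-Schwarz inequality. Therefore
\begin{equation}
 \av{X^\dagger X}\le2^j\big[C_1R_j^2\epsilon_j^2+O(R_j^{-\infty})\big]
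 \label{gen}
\end{equation}
with a numerical constant $C_1$. For subsets of $\mathcal P_*$ the same
argument gives $\av{X^\dagger X}=O(L)$.

Finally, we pass to the ensemble $\rho$. Split each $\mathcal P_j$, and
$\mathcal P_*$, into at most $32^2$ classes according to the arcs of
generation $5$ that contain $B$ and $B'$. After truncation at distance
$L/128$, with error $O(L^{-\infty})$, the sum $X$ over one class acts on at
most $3L/32+2\le L/8$ sites. Equation~\eqref{adm} then yields
$\|X\|_\rho\le\sqrt K[\av{X^\dagger X}^{1/2}+O(L^{-\infty})]$. We insert
Eq.~\eqref{gen} and apply the triangle inequality to
Eq.~\eqref{identity}. Since $2^{j/2}R_j/L=2^{-j/2}$, the main terms give
the sum in Eq.~\eqref{master}. The errors add up to
$L^{-1/2}\sum_jO(R_j^{-\infty})=O(L^{-1/2})$, and $\mathcal P_*$
contributes the same order.\done

\subsection{Infinite size limit}

\head{Theorem 2} For every real Schwartz function $\phi$,
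\begin{multline}
 \limsup_{L\to\infty}\rms[\mu_\alpha(\phi)-\mu(\phi)]\\
 \le C_0\Big[K\sum_\nu\phi(\nu)^2\mu(\{\nu\})\mu(\{-\nu\})\Big]^{1/2}.
 \label{atoms}
\end{multline}
For a closed interval $\mathcal J\subset[-w,w]$ not containing $0$,
\begin{equation}
 \limsup_{L\to\infty}\rms\Big[\sup_{I\subset\mathcal J}
 |\mu_\alpha(I)-\mu_c(I)|\Big]\le C_w\,\mu_p(\mathcal J),
 \label{uniform}
\end{equation}
where $I$ runs over intervals and $C_w=1+C_0\sqrt Ke^{|\beta|w/2}$.

\head{Proof} Fix $j$ and $T$. For large $L$ we have $T_j\ge T$, and the
$\sinc^2$ factor in Eq.~\eqref{eps} is bounded by the continuous function
$\min\{1,[(\nu+\nu')T]^{-2}\}$. We take $L\to\infty$ using the weak
convergence of $\mu_B/|B|$, and then $T\to\infty$. Only the line $\nu'=-\nu$
survives, so $\limsup_L\epsilon_j^2$ is at most the sum in
Eq.~\eqref{atoms}. The $\epsilon_j$ are uniformly bounded and
$\sum_{j\ge5}2^{-j/2}<1$. Hence Eq.~\eqref{atoms} follows from Theorem~1
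by dominated convergence.

Now take finitely many smooth $\phi_i\ge0$, with $\sum_i\phi_i\le1$ and
equality on $\mathcal J$, each supported in an interval of length $\eta$
that meets $\mathcal J$. Equations~\eqref{KMS} and \eqref{atoms} give
\[
 \limsup_{L\to\infty}\rms[\mu_\alpha(\phi_i)-\mu_c(\phi_i)]
 \le C_{w+\eta}\,\mu_p(\phi_i).
\]
The indicator of $I$ lies between the sum of the $\phi_i$ supported in $I$
and the sum of those whose support meets $I$. These sums differ only within
$\eta$ of the ends of $I$. As $\mu_\alpha$ is positive,
\begin{multline*}
 |\mu_\alpha(I)-\mu_c(I)|\le\sum_i|\mu_\alpha(\phi_i)-\mu_c(\phi_i)|\\
 +2\sup_x\mu_c([x-\eta,x+\eta]).
\end{multline*}
The right side does not depend on $I$. Let $L\to\infty$ and then
$\eta\to0$. The last term vanishes because $\mu_c$ has no delta peaks, and
$\sum_i\mu_p(\phi_i)\to\mu_p(\mathcal J)$.\done

If $\mu$ has no delta peak in $[\omega-2\Delta_E,\omega+2\Delta_E]$, then
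Eqs.~\eqref{M2} and \eqref{uniform} show that $\mathcal DM_2(\alpha)$
approaches $\mu_c(I_\alpha)/\Delta_E$, a function of $E_\alpha$ alone. Its
variation across a shell is the extrinsic fluctuation of Ref.~\cite{Noh},
which is to be removed by taking $\Delta_E$ small. In that limit no
assumption on the peaks is needed, even if they are dense.

\head{Theorem 3} For Lebesgue almost every $\omega$,
\begin{equation}
 \lim_{\Delta_E\to0}\limsup_{L\to\infty}
 \rms[\mathcal DM_2(\alpha)-s(\omega)]=0 .
 \label{main}
\end{equation}
If also $s(\omega)>0$, then for every $\eta>0$ the total probability of the
shells with $\sigma_m>\eta$ vanishes in the same limit.

\head{Proof} Let $\mathcal J=[\omega-2\Delta_E,\omega+2\Delta_E]$. By the
Lebesgue differentiation theorem for measures, at almost every $\omega\ne0$
the singular part of $\mu$ gives $\mathcal J$ a weight $o(\Delta_E)$, and
$\int_{\mathcal J}|s(\nu)-s(\omega)|d\nu=o(\Delta_E)$. Thus
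$\mu_p(\mathcal J)=o(\Delta_E)$ and
$\mu_c(I_\alpha)=s(\omega)\Delta_E+o(\Delta_E)$ uniformly in $\alpha$.
Equation~\eqref{main} follows from Eqs.~\eqref{M2} and \eqref{uniform}.

For the second claim, put $x_\alpha=\mathcal DM_2(\alpha)/s(\omega)$ and let
$d_a^2$ be the mean of $(x_\alpha-1)^2$ in the shell $\mathcal S_a$. The
factor $\mathcal D$ is constant in a shell, so
$\sigma_m\le d_a/(1-d_a)\le2d_a$ whenever $d_a\le1/2$. For $\eta\le1$,
Markov's inequality bounds the probability in question by
$4\rms[x_\alpha-1]^2/\eta^2$.\done

\head{Role of the delta peaks} The right side of Eq.~\eqref{atoms} cannot
be dropped. Take Eq.~\eqref{XXZ} with $\Delta=1$ and any $\lambda$, and add
$hS^z$ with $h\neq0$, where $\mathbf S$ is the total spin. Let
$o_l=\sigma_l^x$, and choose eigenstates of $\mathbf S^2$ and $S^z$. Since
$[H,S^\pm]=\pm hS^\pm$, the weight $\mu_\alpha(\{h\})$ is an eigenvalue of
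$S^-S^+/L$. At $\beta=0$, $\av{S^-S^+}=L/2$ and $\av{(S^-S^+)^2}=L^2/2$.
Its variance is therefore $1/4=\mu(\{h\})\mu(\{-h\})$ for every $L$. A
dynamical symmetry~\cite{Medenjak} thus produces persistent fluctuations
even in a nonintegrable chain.

\section{Eigenstate-to-eigenstate fluctuations in the integrable chain}
\label{sec:eef}

We now turn to the size dependence. Throughout this section $\beta=0$, as
in the fluctuation data of Ref.~\cite{Noh}, so $\av\cdot$ is the normalized
trace.

\subsection{Upper bound}

The dynamic structure factor of the infinite chain is the positive measure
defined by
$\sum_le^{-iql}\av{o_l(t)o_0}=\int e^{-i\nu t}S(q,\nu)\,d\nu$.

\head{Theorem 4} Suppose that on an open set $\Omega$ of frequencies
$S(q,\nu)$ is a function with $\sup_q\int_\Omega S(q,\nu)^2d\nu<\infty$. Let
the supports of $\phi(\nu)$ and $\phi(-\nu)$ be at positive distance from
the complement of $\Omega$. Then
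\begin{equation}
 \rms[\mu_\alpha(\phi)-\mu(\phi)]=O(\ln L/\sqrt L).
 \label{rate}
\end{equation}
For $O_1$ in the {\it XX} chain ($\lambda=\Delta=0$), the hypothesis holds
with $\Omega=\mathbb R$, and $s(\omega)>0$ for $0<|\omega|<8$.

\head{Proof} By (i), replacing the ring by the infinite chain changes
$\av{O\,O[\phi]}$ and the time integrals that give $\epsilon_j^2$ by
$O(L^{-\infty})$. In the infinite chain, $\mu_B$ is the integral of
$S(q,\cdot)$ with weight $|\sum_{l\in B}e^{iql}|^2dq/2\pi$, whose total is
$|B|$. Its density therefore has norm $O(|B|)$ in $L^2(\Omega)$. Since
$\int\sinc^2(xT)\,dx=\pi/T$, Young's inequality bounds the part of
$\epsilon_j^2$ with $\nu'\in\Omega$ by $O(1/T_j)$. For $\nu'\notin\Omega$
the kernel is $O(T_j^{-2})$. Thus $\epsilon_j=O(R_j^{-1/2})$, and each of
the $O(\ln L)$ terms in Eq.~\eqref{master} is $O(L^{-1/2})$.

In the {\it XX} chain, the Jordan-Wigner fermions evolve with the
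propagator $\mathcal G_l=\int\frac{dk}{2\pi}e^{ikl+i\theta(k)}$, where
$\theta(k)=2t\cos k$. Up to a sign, $\sigma^z_l\sigma^z_{l+1}$ is the
product of the four Majorana operators of two sites. Its correlation
function is a $4\times4$ minor of their orthogonal evolution matrix. This
minor is the squared modulus of the corresponding complex $2\times2$ minor:
\[
 \av{o_l(t)o_0}=|\mathcal G_l^2-\mathcal G_{l-1}\mathcal G_{l+1}|^2\ge0 .
\]
Writing the two momenta as $P/2\pm u$ and using Parseval's identity, we
obtain
\begin{multline}
 \sum_l\av{o_l(t)o_0}=\int_0^{2\pi}\frac{dP}{2\pi}\\ \times
 \Big|\frac2\pi\int_0^\pi du\,\sin^2u\,
 e^{i\theta(P/2+u)+i\theta(P/2-u)}\Big|^2 .
 \label{XX}
\end{multline}
The expression inside the modulus is $2J_1(z)/z$ with $z=4t\cos(P/2)$. It
is bounded by $\min(1,2/|z|)$, and $|\cos(P/2)|\ge|P-\pi|/\pi$. Hence the
sum is at most $\min(1,1/|t|)$. Its terms are nonnegative, so the same
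bound holds at every $q$, and Plancherel's theorem gives the hypothesis.

Equation~\eqref{XX} also shows that $\mu$ is the distribution of
\begin{equation}
 \nu=4\cos(P/2)(\xi-\xi'),
 \label{law}
\end{equation}
where $P$ is uniform and $\xi,\xi'$ are independent semicircle variables on
$[-1,1]$. Its density is positive for $0<|\nu|<8$.\done

\subsection{Lower bound}

Let $\lambda=0$, with $\Delta$ arbitrary. We abbreviate
$\sigma^x_l\sigma^z_{l+1}\sigma^z_{l+2}\sigma^x_{l+3}$ as $\mathsf{xzzx}$,
and similarly for other strings. The chain has the conserved
charge~\cite{GM}
\begin{align}
 Q=\sum_l\Big[&\mathsf{xzzx}+\mathsf{yzzy}
 +\Delta(\mathsf{xyyx}+\mathsf{yxxy})\nonumber\\
 &+\Delta^2(\mathsf{zxxz}+\mathsf{zyyz})
 -\Delta\sum_{\mathsf a\ne\mathsf b}\mathsf{abab}
 -\Delta\sum_{\mathsf a}\mathsf{a1a}\nonumber\\
 &+(\kappa-1)(\mathsf{xx}+\mathsf{yy})
 +(\kappa\Delta-\Delta^3)\mathsf{zz}\Big],
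 \label{Q}
\end{align}
where $\mathsf a,\mathsf b\in\{\mathsf x,\mathsf y,\mathsf z\}$. The
parameter $\kappa$ adds a multiple of $H$, and we set
$\kappa=(2+\Delta^4)/(2+\Delta^2)$ so that $\av{QH}=0$. The charge preserves
the MSS. We choose eigenstates that also diagonalize $Q$, which is
automatic for nondegenerate levels.

Fix a resolution $\eta>0$ and let
$g_\omega(\nu)=e^{-(\nu-\omega)^2/2\eta^2}$. The violation of
Eq.~\eqref{KMS} at $\beta=0$ by one eigenstate is
\begin{equation}
 \Gamma_\alpha(\omega)=\mu_\alpha(g_\omega)-\mu_\alpha(g_{-\omega}).
\end{equation}
The diagonal element $O_{\alpha\alpha}$ cancels in this difference.

\head{Theorem 5} Take $O=O_1$ and the uniform ensemble on the MSS. For
every $\omega$, $\rms[\Gamma_\alpha]=O(L^{-1/2})$. For every $\omega$
outside a discrete set there is $c_\omega>0$ such that
\begin{equation}
 \liminf_{L\to\infty}\sqrt L\,
 \rms[\Gamma_\alpha(\omega)-\Phi_L(E_\alpha/L)]\ge c_\omega
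 \label{lower}
\end{equation}
for all functions $\Phi_L$ whose first and second derivatives are bounded
uniformly in $L$.

\head{Proof} Let $A_l$ be traceless operators of norm at most one,
supported within distance $r\ge1$ of $l$. Then
\begin{equation}
 \Big\|\sum_lA_l\Big\|_\rho\le C\sqrt{Lr}.
 \label{sum}
\end{equation}
This is trivial for $r>L/64$. Otherwise it follows by splitting the sum over
the $32$ arcs of generation $5$ and using Lemma~1. Splitting both factors
of $H^2$ in this way gives $\|H^2\|_\rho=O(L)$, since the part of $H$ in one
arc has fourth moment $O(L^2)$.

If $A_l$ and $A_l'$ are also even under spin inversion and $r$ is fixed,
their covariance in $\rho$ is
\begin{equation}
 \Cov\Big(\sum_lA_l,\sum_mA'_m\Big)=\sum_{l,m}\av{A_lA_m'}+O(1).
 \label{cov}
\end{equation}
Indeed, Eq.~\eqref{MSS} lets us compute at zero magnetization. There a
product of $2n$ distinct $\sigma^z$ has mean $O(L^{-n})$, and all other
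Pauli strings have mean zero. Thus $A_l$ and $A'_m$ have mean $O(1/L)$. A
product with disjoint supports has mean $O(L^{-2})$, and each of the $O(L)$
overlapping products has mean $\av{A_lA_m'}+O(1/L)$.

The function $\psi=g_\omega-g_{-\omega}$ is odd, so
$\Gamma_\alpha=\frac12\langle\alpha|[O,O[\psi]]|\alpha\rangle$. By (i),
differences of successive partial traces express $o_l[\psi]$ as a sum of
inversion-even operators of range $r=1,2,\ldots$ and norm $O(r^{-\infty})$.
Their commutators with $\sum_mo_m$ are traceless, have range at most $r+1$,
and again have norm $O(r^{-\infty})$. Summing Eq.~\eqref{sum} over $r$
proves the upper bound.

Next we compute the covariance of $\Gamma_\alpha$ with the eigenvalue
$Q_\alpha$. As $Q$ is diagonal, it equals the covariance of the operators.
We use Eq.~\eqref{cov} for ranges up to $r_0$, bound the rest by
Eq.~\eqref{sum}, and let $L$ and then $r_0$ diverge. The result is
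\begin{align}
 \lim_{L\to\infty}\Cov(Q_\alpha,\Gamma_\alpha)
 &=\lim_{L\to\infty}\tfrac12\av{[Q,O]\,O[\psi]}\nonumber\\
 &=\int dt\,\tilde g_0(t)c(t)e^{-i\omega t}\equiv\chi(\omega).
\end{align}
Here $c(t)=\lim_L\av{[Q,O]O(t)}$ is bounded and smooth, and it is odd, as
one sees in a joint eigenbasis of $H$ and $Q$. Taylor expansion of $\Phi_L$
gives
\[
 \Cov\big(Q,\Phi_L(H/L)\big)=\frac{\Phi_L'(0)}L\Cov(Q,H)+O(L^{-1/2}),
\]
where we used $\|Q\|_\rho=O(\sqrt L)$ and $\|H^2\|_\rho=O(L)$. This
vanishes by Eq.~\eqref{cov} and $\av{QH}=0$. The Cauchy-Schwarz inequality
now gives Eq.~\eqref{lower} with
$c_\omega=|\chi(\omega)|/(\av{Q^2}/L)^{1/2}$.

Since $\tilde g_0$ is a Gaussian, $\chi$ is an entire function. Its zeros
are isolated unless $c(t)$ vanishes identically, and it remains to exclude
this. Exchanging antiparallel spins at $l$ and $l+1$ changes $\sum_mo_m$ by
$\pm2(\sigma^z_{l-1}-\sigma^z_{l+2})$. Hence
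\[
 [O,[H,O]]=\frac4L\sum_l(\mathsf{xx}+\mathsf{yy}-\mathsf{zxxz}
 -\mathsf{zyyz}).
\]
With Eq.~\eqref{Q}, we find
\begin{equation}
 -ic'(0)=8(\kappa-1-\Delta^2)=-\frac{24\Delta^2}{2+\Delta^2},
\end{equation}
which settles every $\Delta\ne0$.

At $\Delta=0$, $Q$ is a free fermion charge with dispersion proportional to
$\cos3k$. We add a multiple of $\cos 3k$ to $\theta(k)$ in Eq.~\eqref{XX}.
This shows that the energy transfer~\eqref{law} comes with a transfer of
$Q$ proportional to $\cos(3P/2)[\mathcal T(\xi)-\mathcal T(\xi')]$, where
$\mathcal T(\xi)=4\xi^3-3\xi$. Thus $c'''(0)$ is a nonzero multiple of the
product of the means of $\cos(3P/2)\cos^3(P/2)$ and of
$[\mathcal T(\xi)-\mathcal T(\xi')](\xi-\xi')^3$. The first mean is $1/8$.
The second is $-1/2$, from the semicircle moments $1/4$, $1/8$, and $5/64$
of orders $2$, $4$, and $6$.\done

The ansatz~\eqref{ETH} predicts that the off-diagonal parts of
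$\mu_\alpha(g_{\pm\omega})$ are smooth functions of $E_\alpha/L$ up to
exponentially small noise. Theorem~5 disproves this for the integrable chain
at every anisotropy. It also shows that Eq.~\eqref{rate} is optimal up to
the logarithm.

\subsection{Zero momentum distribution function}\label{subsec:O2}

The second observable of Ref.~\cite{Noh} is $O_2=a^\dagger a$ with
$a=L^{-1/2}\sum_l\sigma_l^-$. Its fluctuations are controlled by the
transverse spin correlations.

\head{Theorem 6} For the Hamiltonian~\eqref{XXZ}, suppose that the thermal
spectral measure of $L^{-1/2}\sum_l\sigma^x_l$ has no delta peak at any
frequency, including zero. Then the columnar measures of $O_2$ satisfy
$\rms[\mu_\alpha(\phi)-\av{O_2\,O_2[\phi]}]\to0$ for every Schwartz function
$\phi$.

\head{Proof} Split $a=\sum_Ba_B$ over the $64$ arcs of generation $6$. For
fixed $t$, $O_2O_2(t)$ is a finite sum of terms
$W=a^\dagger_{B_1}a_{B_2}a^\dagger_{B_3}(t)a_{B_4}(t)$. We average $W(\tau)$
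over $|\tau|\le T$ with $T$ fixed. We truncate each evolved spin to a
traceless operator of range $r=L^{1/10}$, with error $O(L^{-\infty})$. The
average then acts on fewer than $L/8$ sites. By Eq.~\eqref{adm},
$\rms[W_{\alpha\alpha}-\av W]^2$ is at most $o(1)$ plus $K$ times the mean
over $\tau$ and $\tau'$ of
\begin{equation}
 \av{W^\dagger(\tau)W(\tau')}-|\av W|^2 .
 \label{W}
\end{equation}

The first term is $L^{-4}$ times a sum over eight sites. A summand vanishes
unless each site lies within $2r$ of another. Apart from four separated
pairs, there are only $O(L^3r^5)$ such arrangements. Thus Wick's rule holds
as $L\to\infty$, and likewise for $\av W$. Every pairing that survives in
Eq.~\eqref{W} has a contraction between $W^\dagger(\tau)$ and $W(\tau')$.
Its limit is zero or a multiple of $C_\pm(\tau-\tau'+t')$ with
$t'\in\{0,\pm t\}$, where $C_+(t)=\lim\av{a^\dagger(t)a}$ and
$C_-(t)=\lim\av{a(t)a^\dagger}$. The spectral measures of $C_\pm$ are
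positive and add up to the one in the hypothesis. By Wiener's lemma, the
time average of $|C_\pm|$ vanishes as $T\to\infty$. The other contractions
are bounded.

The diagonal elements of $O_2O_2(t)-\av{O_2O_2(t)}$ therefore vanish in mean
square for each $t$. Those of $O_2O_2(t)$ are bounded by
$(O_2^2)_{\alpha\alpha}$, whose $\rms$ is $O(1)$ by the same estimate
without time averaging. Dominated convergence allows us to integrate against
$\tilde\phi(t)$.\done

In the {\it XX} chain,
$\av{\sigma^x_l(t)\sigma_0^x}=\delta_{l0}e^{-t^2}$~\cite{Brandt,Capel}, so
the hypothesis holds. Both observables of Ref.~\cite{Noh} are thus
self-averaging in the MSS of this integrable chain.

\section{Summary and Discussions}\label{sec:summary}

We have bounded the eigenstate-to-eigenstate fluctuations of columnar second
moments by thermal two-point functions. For sums of local operators, the
intrinsic fluctuations vanish at almost every frequency in every
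translationally invariant finite-range chain. In the integrable {\it XXZ}
chain they cannot vanish faster than $L^{-1/2}$, the law found numerically
for local expectation values~\cite{Alba}, and in the {\it XX} chain this
exponent is exact. Such a law changes by only $9\%$ between $L=20$ and $24$.
It would be hard to distinguish from the saturation inferred in
Ref.~\cite{Noh}.

The results also clarify the status of the FDT. Let $I$ be an interval of
length $\Delta_E$ centered at $\omega$. The proof of Theorem~3 and
Eq.~\eqref{KMS} show that, for almost every $\omega$ with $s(\omega)>0$,
\begin{equation}
 \frac1\omega\ln\frac{\mu_\alpha(I)}{\mu_\alpha(-I)}\to\beta
\end{equation}
in probability as $L\to\infty$ and then $\Delta_E\to0$. Typical thermal
eigenstates of an integrable chain therefore obey the FDT. This does not
conflict with its violation after a quantum quench~\cite{Foini}, since a
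quench can populate eigenstates of vanishing total thermal weight.

Some questions remain open. For the interacting {\it XXZ} chain,
Eq.~\eqref{main} and Theorem~5 are unconditional, but we have not proved
that $s$ is positive or that delta peaks are absent. There the vanishing of
the {\em relative} fluctuation requires $s(\omega)>0$, which the numerical
variances indicate~\cite{LeBlond,Noh}. Self-averaging at fixed $\Delta_E$
and Theorems~4 and 6 require their stated spectral conditions. Theorem~3
concerns all shells apart from a set of small total weight, and does not
control a prescribed shell. Finally, we have not proved the exponential
decay expected in nonintegrable chains.

\begin{thebibliography}{99}
\bibitem{Srednicki} M. Srednicki, J. Phys. A {\bf 32}, 1163 (1999).
\bibitem{DAlessio} L. D'Alessio, Y. Kafri, A. Polkovnikov, and M. Rigol,
Adv. Phys. {\bf 65}, 239 (2016).
\bibitem{NohSagawaYeo} J. D. Noh, T. Sagawa, and J. Yeo, Phys. Rev. Lett.
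{\bf 125}, 050603 (2020).
\bibitem{Schonle} C. Sch\"onle, D. Jansen, F. Heidrich-Meisner, and
L. Vidmar, Phys. Rev. B {\bf 103}, 235137 (2021).
\bibitem{LeBlond} T. LeBlond, K. Mallayya, L. Vidmar, and M. Rigol, Phys.
Rev. E {\bf 100}, 062134 (2019).
\bibitem{Zhang} Y. Zhang, L. Vidmar, and M. Rigol, Phys. Rev. E {\bf 106},
014132 (2022).
\bibitem{Essler} F. H. L. Essler and A. J. J. M. de Klerk, Phys. Rev. X
{\bf 14}, 031048 (2024).
\bibitem{Noh} J. D. Noh, Phys. Rev. E {\bf 103}, 012129 (2021),
arXiv:2008.09318.
\bibitem{PanfilCaux} M. Panfil and J.-S. Caux, Phys. Rev. A {\bf 89},
033605 (2014).
\bibitem{Biroli} G. Biroli, C. Kollath, and A. M. L\"auchli, Phys. Rev.
Lett. {\bf 105}, 250401 (2010).
\bibitem{Mori} T. Mori, arXiv:1609.09776.
\bibitem{Iyoda} E. Iyoda, K. Kaneko, and T. Sagawa, Phys. Rev. Lett.
{\bf 119}, 100601 (2017).
\bibitem{Alhambra} \'A. M. Alhambra, J. Riddell, and L. P.
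Garc\'ia-Pintos, Phys. Rev. Lett. {\bf 124}, 110605 (2020).
\bibitem{PatilRigol} R. Patil and M. Rigol, arXiv:2602.09087.
\bibitem{Zelditch} S. Zelditch, Commun. Math. Phys. {\bf 177}, 507 (1996).
\bibitem{GVV} D. Goderis, A. Verbeure, and P. Vets, Commun. Math. Phys.
{\bf 128}, 533 (1990).
\bibitem{Mazur} P. Mazur, Physica {\bf 43}, 533 (1969).
\bibitem{Mierzejewski} M. Mierzejewski and L. Vidmar, Phys. Rev. Lett.
{\bf 124}, 040603 (2020).
\bibitem{Keating} J. P. Keating, N. Linden, and H. J. Wells, Commun. Math.
Phys. {\bf 338}, 81 (2015).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28},
251 (1972).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys.
{\bf 60}, 061101 (2019).
\bibitem{KK} Y. Kimura and T. Kuwahara, {\it Clustering theorem in 1D
long-range interacting systems at arbitrary temperatures},
arXiv:2403.11431.
\bibitem{Araki} H. Araki, Commun. Math. Phys. {\bf 44}, 1 (1975).
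\bibitem{Medenjak} M. Medenjak, B. Bu\v{c}a, and D. Jaksch, Phys. Rev. B
{\bf 102}, 041117(R) (2020).
\bibitem{GM} M. P. Grabowski and P. Mathieu, Ann. Phys. (N.Y.) {\bf 243},
299 (1995).
\bibitem{Brandt} U. Brandt and K. Jacoby, Z. Phys. B {\bf 25}, 181 (1976).
\bibitem{Capel} H. W. Capel and J. H. H. Perk, Physica A {\bf 87}, 211
(1977).
\bibitem{Alba} V. Alba, Phys. Rev. B {\bf 91}, 155123 (2015).
\bibitem{Foini} L. Foini, L. F. Cugliandolo, and A. Gambassi, Phys. Rev. B
{\bf 84}, 212404 (2011).
\end{thebibliography}

\end{document}
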